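# A Littlewood–Richardson rule for symmetric functions in noncommuting variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a basis of NCSym that projects onto the Schur functions and has nonnegative integer structure constants for the ordinary product. The constants count Littlewood–Richardson tableaux. The basis also satisfies a Young rule and a Jacobi–Trudi formula. We then determine exactly which combinations of product positivity, monomial positivity, orthogonality and permutation equivariance a Schur basis of NCSym can have.

## 1. Introduction

### 1.1 Setting

We work over $\mathbb R$ in the algebra NCSym of symmetric functions in noncommuting variables. For a set partition $\pi$ of $[n]$, let $\lambda(\pi)$ be its type and $\pi!$ the product of the factorials of its block sizes. Write $\pi|\sigma$ for $\pi$ followed by the shift of $\sigma$ by $n$.

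Rosas and Sagan [RS] studied the monomial basis $m_\pi$ and the bases
$$h_\pi=\sum_\sigma(\pi\wedge\sigma)!\,m_\sigma,\qquad e_\pi=\sum_{\pi\wedge\sigma=\hat0}m_\sigma .$$
Put $H_\pi=h_\pi/\pi!$ and $E_\pi=e_\pi/\pi!$. These expansions give $H_\pi H_\sigma=H_{\pi|\sigma}$ and $E_\pi E_\sigma=E_{\pi|\sigma}$. We use the following facts from [RS, §§2–4].

* The algebra map $\rho$ that lets the variables commute sends $H_\pi$ to $h_{\lambda(\pi)}$ and $E_\pi$ to $e_{\lambda(\pi)}$. It sends $m_\pi$ to $(\prod_i r_i!)\,m_{\lambda(\pi)}$, where $\pi$ has $r_i$ blocks of size $i$.
* The group $\mathfrak S_n$ acts on places, and $gb_\pi=b_{g\pi}$ for $b=m,h,e$.
* The form $\langle m_\pi,h_\sigma\rangle=n!\,\delta_{\pi\sigma}$ is an invariant inner product, and $\langle h_\pi,h_\sigma\rangle=n!\,(\pi\wedge\sigma)!$.
* The lifting map $\tilde\rho$, which inverts the restriction of $\rho$ to the $\mathfrak S_n$-invariants, is an isometry.

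Since $\tilde\rho\rho$ is averaging over $\mathfrak S_n$, it follows that
$$\langle\tilde\rho f,g\rangle=\langle f,\rho g\rangle. \tag{1}$$

A **Schur basis** is a homogeneous basis $(S_\pi)$ of NCSym, indexed by set partitions, with $\rho(S_\pi)=s_{\lambda(\pi)}$. We consider four properties it might have.

* **(P)** Every product $S_\pi S_\sigma$ is a nonnegative combination of the $S_\tau$.
* **(M)** Every $S_\pi$ is a nonnegative combination of the $m_\sigma$.
* **(O)** The $S_\pi$ are pairwise orthogonal.
* **(E)** $gS_\pi=S_{g\pi}$ for all permutations $g$.

### 1.2 Previous results

Rosas and Sagan [RS, Theorem 6.2] constructed Schur functions $S_\lambda^{RS}=n!\,\tilde\rho(s_\lambda)$, which are monomial positive and orthogonal. These span only the $\mathfrak S_n$-invariants, and Question (IV) of [RS] asks for an analogue indexed by set partitions. Every Schur basis refines their functions, since $\sum_g gS_\pi=S^{RS}_{\lambda(\pi)}$.

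Aliniaeifard, Li and van Willigenburg [ALW] gave the first Schur basis, using a Jacobi–Trudi determinant. They express products in terms of skew Schur functions, and prove a Littlewood–Richardson rule for the skew Rosas–Sagan functions. Their basis does not satisfy (P). For example, their definition gives
$$s_1s_{12/3}=s_{23/1/4}+s_{14/23}+s_{124/3}+s_{123/4}-s_{234/1}.$$

Cho and Jin [CJ] constructed a basis that, after rescaling, is a Schur basis with (M) and (E). They prove a positive rule for a different product, the star product of a lifted and a non-lifted function. They note that ordinary multiplication by $s_1$ is not positive in their basis. Aliniaeifard and van Willigenburg [AW] extend Schur, Hall–Littlewood and Macdonald functions to NCSym using raising operators on set partitions.

The $H_{[n]}$ generate a copy of the algebra NSym, whose dimension in degree $n$ is $2^{n-1}$ rather than the Bell number. In NSym, a lift of the Schur functions with a Littlewood–Richardson rule was found by Bessenrodt, Luoto and van Willigenburg [BLW].

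To my knowledge, no Schur basis of NCSym with (P), and none with (O), was known.

### 1.3 New results

For weak compositions of equal length and sum, write $\gamma\succeq\alpha$ if every partial sum of $\gamma$ is at least the corresponding partial sum of $\alpha$. Let $\lambda(\gamma)$ be the partition obtained by sorting $\gamma$.

**Resizing.** List the blocks $B_1,\dots,B_N$ of $\pi$ by increasing *maxima*, and let $\alpha=\alpha(\pi)=(|B_1|,\dots,|B_N|)$. Encode $\pi$ by the word having the letter $i$ in the positions $B_i$. Given $\gamma\succeq\alpha$, put $d_i=\sum_{j\le i}(\gamma_j-\alpha_j)$, with $d_0=0$. For every $i$:

> insert $d_i$ copies of $i$ directly after the last $i$, then delete the first $d_{i-1}$ copies of $i$.

The positions of equal letters in the new word form a set partition, denoted $\pi[\gamma]$.

**Keys.** Let $T$ be a semistandard skew tableau with inner shape $\lambda(\alpha)$ and entries in $[L]$. Start with the vector $(\alpha,0^L)$. For $j=1,\dots,L$, visit the cells containing $j$ from left to right. At a cell in column $c$:

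> add $1$ to the rightmost of the first $N+j$ coordinates that equals $c-1$.

Call the result $\kappa_\alpha(T)$. For straight shapes, where $\alpha$ is empty, write $\kappa(T)$.

Let $\mathrm{Tab}(\alpha)$ be the set of semistandard tableaux of straight shape and content $\alpha$. Let $\mathrm{LR}(\alpha,\beta)$ be the set of semistandard skew tableaux with inner shape $\lambda(\alpha)$ and content $\beta$ whose rectification has shape $\lambda(\beta)$. When $\beta$ is a partition, these are the usual Littlewood–Richardson tableaux.

**Theorem A.**

**(a) Young rule.** *The equations*
$$H_\pi=\sum_{T\in\mathrm{Tab}(\alpha(\pi))}S_{\pi[\kappa(T)]} \tag{2}$$
*define a Schur basis. It is a $\mathbb Z$-basis of the ring $\bigoplus_\pi\mathbb ZH_\pi$.*

**(b) Littlewood–Richardson rule.** *For all set partitions $\pi,\sigma$, with $\alpha=\alpha(\pi)$ and $\beta=\alpha(\sigma)$,*
$$S_\pi S_\sigma=\sum_{T\in\mathrm{LR}(\alpha,\beta)}S_{(\pi|\sigma)[\kappa_\alpha(T)]}. \tag{3}$$
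*Thus the structure constants $c_{\pi\sigma}^\tau$ are nonnegative integers, and $\sum_{\lambda(\tau)=\nu}c^\tau_{\pi\sigma}=c^\nu_{\lambda(\pi)\lambda(\sigma)}$.*

**(c) Jacobi–Trudi formula.** *Let $K_\alpha(y_1,\dots,y_N)$ be the key polynomial (Demazure character) of $\alpha=\alpha(\pi)$, and write $K_\alpha\prod_{i<j}(1-y_i/y_j)=\sum_\gamma c_\gamma y^\gamma$. Then*
$$S_\pi=\sum_{\gamma\in\mathbb N^N,\ \gamma\succeq\alpha}c_\gamma H_{\pi[\gamma]}.$$
*In particular, if $\alpha$ is weakly decreasing, then*
$$S_\pi=\sum_{w\in\mathfrak S_N}\operatorname{sgn}(w)\,H_{\pi[(\alpha_i-i+w(i))_i]},$$
*where terms with a negative coordinate are omitted.*

Taking $\sigma$ with one block in (3) gives a Pieri rule. Here are three examples:
$$S_{13/2}\,S_1=S_{13/2/4}+S_{12/34}+S_{134/2},\qquad S_1\,S_{13/2}=S_{1/24/3}+S_{12/34}+S_{123/4},$$
$$\begin{aligned}S_{13/2}\,S_{12/3}={}&S_{12/3456}+S_{1345/2/6}+S_{123/456}+S_{12/345/6}\\&+S_{134/2/56}+S_{134/2/5/6}+S_{12/34/56}+S_{13/2/45/6}.\end{aligned}$$
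On set partitions whose blocks are intervals, the basis is that of [BLW], with compositions reversed. Resizing is what carries the rule to all of NCSym.

The second theorem shows that none of (M), (O), (E) can be added to Theorem A, for any choice of basis.

**Theorem B.** *There is a Schur basis having all the properties in a given subset of $\{\mathrm P,\mathrm M,\mathrm O,\mathrm E\}$ if and only if that subset is contained in one of*
$$\{\mathrm P\},\qquad\{\mathrm M,\mathrm E\},\qquad\{\mathrm O,\mathrm E\}.$$

Existence for $\{\mathrm M,\mathrm E\}$ is due to [CJ]. The other two existence statements and all the obstructions are proved here.

## 2. Resizing

**Lemma 1.** *Let $\gamma\succeq\alpha(\pi)$.*

1. *$\alpha(\pi[\gamma])$ is $\gamma$ with its zeros deleted.*
2. *Suppose $\delta\succeq\gamma$ and $\delta_i=0$ whenever $\gamma_i=0$. Let $\bar\delta$ be $\delta$ with the coordinates where $\gamma_i=0$ deleted. Then $\pi[\gamma][\bar\delta]=\pi[\delta]$.*
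3. *If $\eta\succeq\alpha(\sigma)$, then $(\pi|\sigma)[\gamma\eta]=\pi[\gamma]\,|\,\sigma[\eta]$, where $\gamma\eta$ is the concatenation.*

*Proof.* Let $a_i$ and $g_i$ be the partial sums of $\alpha(\pi)$ and $\gamma$. Form the *extended word* of $\pi$ by inserting an unlimited supply of copies of $i$ directly after the last $i$, for each $i$. Label the copies of $i$ from left to right by $a_{i-1}+1,a_{i-1}+2,\dots$. The word of $\pi[\gamma]$ is obtained by keeping, for each $i$, the copies with labels in $(g_{i-1},g_i]$.

The copies of $i$ with labels at least $a_i$ form a consecutive run, and these runs occur in the order $i=1,\dots,N$. If $\gamma_i>0$, the last copy kept has label $g_i\ge a_i$, so it lies in this run. This proves part 1.

It also shows that the labelled extended word of $\pi[\gamma]$ is, after renaming letters, a subword of that of $\pi$. It consists of the copies of each $i$ with $\gamma_i>0$ whose labels exceed $g_{i-1}$. Resizing it by $\bar\delta$ keeps exactly the copies kept when resizing $\pi$ by $\delta$. This proves part 2.

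Part 3 holds because $d_N=0$ at the boundary between the two words. ∎

## 3. Keys and crystal operators

The goal of this section is Proposition 3, a tableau form of the familiar compatibility of Demazure crystals with restriction to a Levi subgroup. We give a direct proof of the precise statement needed. It uses a queueing viewpoint known from work on multiline queues; see, for example, [MNS].

### 3.1 Arrays

An *array* is a sequence $b=(A_1,\dots,A_N)$ of finite, possibly empty, sets of positive integers. Its *content* is $(|A_1|,\dots,|A_N|)$. Its *word* lists $A_1,\dots,A_N$ in turn, each in increasing order. Write $ab$ for concatenation and $b_{\ge t}=(A_t,\dots,A_N)$. Put $u_\gamma=([\gamma_1],\dots,[\gamma_N])$.

A word or array is *lattice* if, for all $i$, every prefix of the word has at least as many letters $i$ as letters $i+1$.

Encode a tableau by letting $A_j$ be the set of columns containing $j$. Semistandard tableaux of straight shape are then exactly the lattice arrays. Semistandard skew tableaux with inner shape $\lambda(\alpha)$ are exactly the arrays $b$ for which $u_\alpha b$ is lattice. The array $u_\gamma$ is the unique tableau of content $\gamma$ and shape $\lambda(\gamma)$.

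We extend $\kappa$ to all arrays. Start from $0^N$ and read the word. A letter $c\in A_j$ increments the rightmost of the first $j$ coordinates that equals $c-1$, if there is one. We then call the letter *used*. Otherwise it is *idle* and does nothing. This definition has the following consequences.

* **(K1)** $\kappa(u_\gamma)=\gamma$, and $\kappa(ab)$ depends only on $\kappa(a)$ and $b$. In particular $\kappa_\alpha(b)=\kappa(u_\alpha b)$.
* **(K2)** If $A_j=\emptyset$, then $\kappa(b)_j=0$, and deleting $A_j$ deletes this coordinate. Indeed, a letter $1\in A_k$ always increments coordinate $k$.
* **(K3)** In a lattice array every letter is used, by induction along the word. Hence $\lambda(\kappa(b))$ is the shape of $b$. Also $\kappa(b)\succeq\operatorname{content}(b)$, because the letters of $A_1,\dots,A_j$ increment only the first $j$ coordinates.
* **(K4)** $\kappa(b_{\ge t})=(\kappa(b)_t,\dots,\kappa(b)_N)$, because coordinates further right have priority.

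For $c\ge1$, let $q_c$ be the number of coordinates of $\kappa(b)$ equal to $c$. The vector $q=(q_1,q_2,\dots)$ depends only on the word, and we view it as a configuration of tokens. A letter $1$ creates a token at level $1$. A letter $c>1$ moves a token from level $c-1$ to level $c$, if possible. By (K4),
$$\kappa(b)\text{ determines, and is determined by, }\bigl(q(b_{\ge t})\bigr)_{t=1}^N. \tag{4}$$

### 3.2 Crystal operators

In a word $w$, regard each $i$ as an opening bracket and each $i+1$ as a closing bracket, and match the brackets. Let $\varphi_i(w)$ be the number of unmatched letters $i$. If $\varphi_i(w)>0$, then $f_iw$ is obtained by changing the leftmost unmatched $i$ to $i+1$.

If $i$ and $i+1$ lie in the same set of an array, they are matched to each other. So $f_i$ acts on arrays and preserves content. Let $\mathcal B(b)$ be the connected component of $b$ under the $f_i$.

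Write $w\sim w'$ if there is a bijection between their components that takes $w$ to $w'$, commutes with all $f_i$, and preserves the multiplicity of each letter. Such a bijection preserves each $\varphi_i$. We use the following standard facts. See [Lo, Chapter 5], with words reversed, for (C1)–(C3), and [vL] for (C4).

* **(C1)** Each component contains exactly one lattice word, and all its elements are obtained from that word by applying operators $f_i$.
* **(C2)** Lattice words with the same letter multiplicities are equivalent under $\sim$. A word equivalent to a lattice word is lattice.
* **(C3)** If $w\sim w'$, then $vw\sim vw'$ for every word $v$.
* **(C4)** If $b$ encodes a skew tableau, the lattice array in $\mathcal B(b)$ encodes its rectification. (The operator $f_i$ is a jeu de taquin slide on columns $i,i+1$.)

To *lower at $i$* means to move one token from level $i$ to level $i-1$, discarding it if $i=1$.

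**Lemma 2.** *We always have $q_i(w)\le\varphi_i(w)$. Suppose $\varphi_i(w)>0$. If $q_i(w)=\varphi_i(w)$, then $q(f_iw)$ is $q(w)$ lowered at $i$. Otherwise $q(f_iw)=q(w)$.*

*Proof.* Follow $q_i$ and $\varphi_i$ along the prefixes of $w$. A letter $i$ increases $\varphi_i$ by one, and increases $q_i$ by one if it is used. A letter $i+1$ applies $z\mapsto\max(z-1,0)$ to both. Other letters change neither. This gives the inequality.

Let $r$ be the position of the leftmost unmatched $i$. Just before step $r$ we have $\varphi_i=0$, hence $q_i=0$. From step $r$ on we have $\varphi_i\ge1$.

Let $r'\ge r$ be the first position from $r$ on holding an idle $i$, with $r'=\infty$ if there is none. After each step in $[r,r')$ we have $q_i=\varphi_i$. After step $r'$ we have $q_i<\varphi_i$, and this persists because $\varphi_i$ never returns to zero. So $q_i(w)=\varphi_i(w)$ if and only if $r'=\infty$.

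Now compare the token processes for $w$ and $f_iw$. The new letter $i+1$ at position $r$ is idle. If $r'=r$, the two processes therefore agree throughout.

If $r'>r$, then after step $r$ the configuration for $f_iw$ is that for $w$ lowered at $i$. This relation persists at each later step before $r'$:

* A letter $i$ is used in $w$, hence also in $f_iw$.
* Just before a letter $i+1$, the process for $w$ has $q_i=\varphi_i\ge2$. So the letter is used in both.
* Any other letter takes its token from a level at which the configurations agree, or creates a token in both.

If $r'=\infty$, we are done. Otherwise the letter at $r'$ is idle in $w$ and used in $f_iw$, and the configurations agree from then on. ∎

**Proposition 3.** *Let $V,V'$ be lattice arrays with $\kappa(V)=\kappa(V')$. There is a bijection $b\mapsto b'$ from $\mathcal B(V)$ to $\mathcal B(V')$ such that, for every array $a$,*
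$$\kappa(ab)=\kappa(ab'),\qquad\text{and}\qquad ab\text{ is lattice}\iff ab'\text{ is lattice}.$$

*Proof.* By (K3), $V$ and $V'$ have the same shape. Take the bijection given by (C2). Then $b\sim b'$, and the statement about lattice arrays follows from (C2) and (C3).

*Step 1: if $w\sim w'$, then $q(w)=q(w')$.* In a lattice word all letters are used, so $q$ is determined by the letter multiplicities. The general case follows by induction from (C1) and Lemma 2.

*Step 2: $\kappa(b)=\kappa(b')$.* This holds for $b=V$. By (C1), it suffices to show that $\kappa(f_ib)$ is determined by $i$, $\kappa(b)$ and $\varphi=\varphi_i(b)>0$. We claim that for every $t$,
$$q((f_ib)_{\ge t})=\begin{cases}q(b_{\ge t})\text{ lowered at }i&\text{if }q_i(b_{\ge t})=\varphi,\\ q(b_{\ge t})&\text{otherwise.}\end{cases}$$
Whether a letter $i$ is matched depends only on the letters after it. So if the changed letter lies in $b_{\ge t}$, then $(f_ib)_{\ge t}=f_i(b_{\ge t})$ and $\varphi_i(b_{\ge t})=\varphi$, and the claim is Lemma 2. If it does not, the suffix is unchanged and $q_i(b_{\ge t})\le\varphi_i(b_{\ge t})<\varphi$. This proves the claim, and (4) completes the step.

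*Step 3.* Corresponding suffixes of $ab$ and $ab'$ have the same $q$. For suffixes of $b$ and $b'$ this is Step 2. For longer suffixes it follows from (C3) and Step 1. Now apply (4). ∎

## 4. Proof of Theorem A

**(a)** By (K3) and Lemma 1, $\pi[\kappa(T)]$ is defined and its type is the shape of $T$. The tableau $u_{\alpha(\pi)}$ contributes $S_\pi$ to (2). Every other tableau of this content has shape strictly dominating $\lambda(\pi)$. So (2) is a unitriangular integer system, and it defines a $\mathbb Z$-basis of $\bigoplus\mathbb ZH_\pi$.

Apply $\rho$ to (2) and compare with the classical identity
$$h_{\lambda(\pi)}=\sum_{T\in\mathrm{Tab}(\alpha(\pi))}s_{\operatorname{shape}(T)}.$$
Downward induction in dominance order gives $\rho(S_\pi)=s_{\lambda(\pi)}$.

**(b)** Define a bilinear operation $\odot$ by letting $S_\pi\odot S_\sigma$ be the right side of (3). It suffices to prove $H_\pi\odot H_\sigma=H_{\pi|\sigma}$, since $\odot$ then agrees with the ordinary product on a basis.

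By (C4), $\mathrm{LR}(\alpha,\beta)$ is the set of $b\in\mathcal B(u_\beta)$ with $u_\alpha b$ lattice. For any weak compositions $\gamma\succeq\alpha$ and $\delta\succeq\beta$, we therefore have
$$S_{\pi[\gamma]}\odot S_{\sigma[\delta]}=\sum_{\substack{b'\in\mathcal B(u_\delta)\\ u_\gamma b'\text{ lattice}}}S_{(\pi|\sigma)[\kappa(u_\gamma b')]}. \tag{5}$$
To see this, insert empty sets at the zeros of $\gamma\delta$ into the arrays defining the left side. By (K2) and (K3), $\kappa(u_\gamma b')$ vanishes at those positions and is $\succeq\gamma\delta$. Parts 3 and 2 of Lemma 1 then give (5).

Take $U\in\mathrm{Tab}(\alpha)$ and $V\in\mathrm{Tab}(\beta)$, and put $\gamma=\kappa(U)$ and $\delta=\kappa(V)$. The arrays $U$ and $u_\gamma$ have the same shape and key, so by (K1) we may replace $u_\gamma$ by $U$ in (5). Proposition 3, with $V'=u_\delta$ and $a=U$, then gives
$$S_{\pi[\kappa(U)]}\odot S_{\sigma[\kappa(V)]}=\sum_{\substack{b\in\mathcal B(V)\\ Ub\text{ lattice}}}S_{(\pi|\sigma)[\kappa(Ub)]}.$$

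Sum over $U$ and $V$. By (2), the left side becomes $H_\pi\odot H_\sigma$. By (C1), the sets $\mathcal B(V)$ partition the arrays of content $\beta$. So on the right $Ub$ runs exactly once through $\mathrm{Tab}(\alpha\beta)$, and by (2) the sum is $H_{\pi|\sigma}$.

This proves (3). Applying $\rho$ gives the statement about $c^\nu_{\lambda(\pi)\lambda(\sigma)}$.

**(c)** Let $D_if=(y_if-y_{i+1}s_if)/(y_i-y_{i+1})$, where $s_i$ exchanges $y_i$ and $y_{i+1}$. The key polynomial $K_\gamma$ and the Demazure atom $\widehat K_\gamma$ equal $y^\gamma$ for weakly decreasing $\gamma$. When $\gamma_i>\gamma_{i+1}$, they satisfy $K_{s_i\gamma}=D_iK_\gamma$ and $\widehat K_{s_i\gamma}=(D_i-1)\widehat K_\gamma$.

For $\gamma,\delta\in\mathbb N^N$, let $k_{\gamma\delta}$ count the tableaux of content $\gamma$ and key $\delta$. We use two published results. Mason's description of Demazure atoms [M1, M2] gives
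$$\sum_\gamma k_{\gamma\delta}\,y^\gamma=\widehat K_{(\delta_N,\dots,\delta_1)}(y_N,\dots,y_1).$$
Indeed, after the reversal $j\mapsto N+1-j$, our rule for $\kappa$ is her column-by-column bijection from reverse tableaux to semi-skyline fillings.

Fu and Lascoux [FL, §7] prove that the constant term of
$$K_\alpha(y)\,\widehat K_{(\delta_N,\dots,\delta_1)}(y_N^{-1},\dots,y_1^{-1})\prod_{i<j}(1-y_i/y_j)$$
is $1$ if $\delta=\alpha$ and $0$ otherwise.

Together these say that $(c_\gamma)_{\gamma\in\mathbb N^N}$ is row $\alpha$ of the inverse of $(k_{\gamma\delta})$. This matrix is unitriangular for $\succeq$, so the row is supported on $\gamma\succeq\alpha$. For such $\gamma$, equation (2), (K2) and Lemma 1 give
$$H_{\pi[\gamma]}=\sum_\delta k_{\gamma\delta}S_{\pi[\delta]}.$$
Multiplying by $c_\gamma$ and summing gives the first formula. The second follows from
$$\prod_{i<j}(1-y_i/y_j)=\sum_w\operatorname{sgn}(w)\prod_iy_i^{w(i)-i}.\qquad∎$$

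## 5. Proof of Theorem B

Theorem A realizes (P), and [CJ] realizes (M) with (E). It remains to realize (O) with (E), and to exclude the pairs PO, PM, PE and MO.

### 5.1 A basis with (O) and (E)

Order the partitions of $n$ lexicographically. Let $M_{\le\lambda}$ and $M_{<\lambda}$ be the spans of the $m_\pi$ with $\lambda(\pi)\le\lambda$ and $\lambda(\pi)<\lambda$. The spaces $W_\lambda=M_{\le\lambda}\cap M_{<\lambda}^\perp$ are $\mathfrak S_n$-stable and give an orthogonal decomposition of the degree $n$ part of NCSym.

Let $R_\lambda$ be the Euclidean space whose orthonormal basis consists of the $N_\lambda$ set partitions of type $\lambda$. Sending $\pi$ to the orthogonal projection of $m_\pi$ defines an equivariant isomorphism $A:R_\lambda\to W_\lambda$. Its polar part $Q=A(A^*A)^{-1/2}$ is an equivariant isometry.

The invariant unit vector $\tilde\rho(s_\lambda)$ lies in $M_{\le\lambda}$. By (1) it is orthogonal to $M_{<\lambda}$, since $\langle s_\lambda,m_\mu\rangle=0$ for $\mu<\lambda$. The invariants of $R_\lambda$ are one-dimensional, so
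$$\sum_{\lambda(\pi)=\lambda} Q\pi=\epsilon\sqrt{N_\lambda}\,\tilde\rho(s_\lambda),\qquad \epsilon=\pm1.$$

The vectors $\epsilon\sqrt{N_\lambda}\,Q\pi$ form an orthogonal equivariant basis. Those of type $\lambda$ have a common image under $\rho$ and sum to $N_\lambda\tilde\rho(s_\lambda)$, so that image is $s_\lambda$. ∎

### 5.2 Notation for the obstructions

From now on $(S_\pi)$ is an arbitrary Schur basis. Let $W_\lambda$ be the span of its elements of type $\lambda$, and $\mathcal C$ the cone of nonnegative combinations of the $S_\pi$.

For $f\in\mathcal C$, the coefficients of type $\lambda$ sum to the coefficient of $s_\lambda$ in $\rho(f)$. In particular, *$f$ has no $W_\lambda$-component if $s_\lambda$ does not occur in $\rho(f)$*.

Under (P), the cone $\mathcal C$ is closed under multiplication. Under (M), applying $\rho$ shows that $S_\pi$ involves only $m_\sigma$ with $\lambda(\sigma)\trianglelefteq\lambda(\pi)$ in dominance order.

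Since $\rho$ is injective in degrees at most $2$, every Schur basis contains
$$p=m_1,\qquad h=m_{12}+\tfrac12m_{1/2},\qquad e=\tfrac12m_{1/2},$$
and $h+e=p^2$.

We also use the operator
$$Y=(1-(1\,3))(1-(2\,4)).$$
It kills every vector fixed by $(1\,3)$ or by $(2\,4)$. For $n\ge4$, every set partition of type $(n)$ or $(n-1,1)$ is fixed by one of these.

### 5.3 (P) and (O) are incompatible

Assume both. Let $\pi_1,\pi_2,\pi_3$ be the set partitions of type $(2,1)$. Then
$$p^3=S_{123}+\sum_ic_iS_{\pi_i}+S_{1/2/3},\qquad c_i\ge0,\quad c_1+c_2+c_3=2.$$
Since $p^3=\tilde\rho(s_3+2s_{21}+s_{111})$, equation (1) gives $\|S_{123}\|^2=1$ and $c_i\|S_{\pi_i}\|^2=2$.

The formula for $\langle h_\pi,h_\sigma\rangle$ gives
$$\langle hp,ep\rangle=\langle ph,pe\rangle=0,\qquad\langle hp,ph\rangle=\tfrac32.$$
Orthogonal elements of $\mathcal C$ have disjoint supports, and $hp+ep=ph+pe=p^3$. Hence there are $I,J\subseteq\{1,2,3\}$ with
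$$hp=S_{123}+\sum_{i\in I}c_iS_{\pi_i},\qquad ph=S_{123}+\sum_{i\in J}c_iS_{\pi_i}.$$

Write $c(I)=\sum_{i\in I}c_i$. Then $c(I)=c(J)=1$ and $\frac32=1+2c(I\cap J)$. So $I\cap J$, $I\setminus J$, $J\setminus I$ and the complement of $I\cup J$ have weights $\frac14,\frac34,\frac34,\frac14$. They are four disjoint nonempty subsets of a three-element set, a contradiction. ∎

### 5.4 (P) and (M) are incompatible

Assume both. Let $G=S_{123}$, and let $a_i\ge0$ be the coefficient in $G$ of the $m_\sigma$ of type $(2,1)$ with singleton $\{i\}$. Applying $\rho$ shows that $a_1+a_2+a_3=1$ and that $m_{123}$ has coefficient $1$.

For $f$ of degree $4$, let $v(f)$ list the coefficients of $m_{1/234},m_{2/134},m_{3/124},m_{4/123}$. Let $z(f)$ list those of $m_{12/34},m_{13/24},m_{14/23}$. Direct multiplication gives:

| $f$ | $v(f)$ | $z(f)$ |
|---|---|---|
| $eh$ | $(\frac12,\frac12,0,0)$ | $(0,\frac14,\frac14)$ |
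| $he$ | $(0,0,\frac12,\frac12)$ | $(0,\frac14,\frac14)$ |
| $pep$ | $(0,\frac12,\frac12,0)$ | $(\frac12,\frac12,0)$ |
| $hh$ | $(\frac12,\frac12,\frac12,\frac12)$ | $(1,\frac14,\frac14)$ |
| $php$ | $(1,\frac12,\frac12,1)$ | $(\frac12,\frac12,1)$ |
| $Gp$ | $(a_1,a_2,a_3,1)$ | $(a_3,a_2,a_1)$ |
| $pG$ | $(1,a_1,a_2,a_3)$ | $(a_1,a_2,a_3)$ |

By dominance triangularity, $v:W_{31}\to\mathbb R^4$ is an isomorphism. Define the linear map $L$ by $Lv=z$ on $W_{31}$. If $f$ has no $W_4$-component, its components $f_{31}$ and $f_{22}$ satisfy
$$Lv(f)=z(f_{31}),\qquad z(f)-Lv(f)=z(f_{22}). \tag{6}$$

Since $\rho(eh)=\rho(he)=s_{31}+s_{211}$, we get $Lv(eh)=Lv(he)=k$, where $k=(0,\frac14,\frac14)$.

Put $\ell=Lv(pep)$. By (6), $0\le\ell\le(\frac12,\frac12,0)$ coordinatewise. The coordinates of $\ell$ sum to $\frac12$, because $(pep)_{31}$ projects to $s_{31}$ and $\rho(m_{12/34})=2m_{22}$.

Let $F=Gp+pG$. The table gives
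$$\begin{aligned}v(F)&=2(1+a_1)\,v(eh)+2(1+a_3)\,v(he)-2(1-a_2)\,v(pep),\\ v(php)&=2v(eh)+2v(he)-v(pep),\\ v(hh)&=v(eh)+v(he).\end{aligned}$$
Consequently
$$Lv(2php-F)=2(1+a_2)k-2a_2\ell,\qquad Lv(2hh-F)=2(1-a_2)(\ell-k). \tag{7}$$
Neither $2php-F$ nor $2hh-F$ has a $W_4$-component.

*Case $a_2>0$.* Both $hp-G$ and $ph-G$ lie in $\mathcal C$, and hence so does
$$2php-F=(ph-G)p+p(hp-G).$$
The first vector in (7) is therefore nonnegative. This forces $\ell_1=0$, so $\ell=(0,\frac12,0)$.

Since $F$ has no $W_{22}$-component, (6) gives $(z-Lv)(2hh-F)\ge0$. But the second coordinate of this vector is
$$\tfrac12-2a_2-\tfrac12(1-a_2)=-\tfrac32a_2<0.$$

*Case $a_2=0$.* Monomial positivity of $hp-G$ and $ph-G$ gives $a_1,a_3\le\frac12$, so $a_1=a_3=\frac12$. Monomial positivity of $Gp-S_{1234}$ and $pG-S_{1234}$ then gives $v(S_{1234})\le(\frac12,0,0,\frac12)$. Equality holds, because the coordinates sum to $1$.

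So $f=Gp-S_{1234}\in W_{31}$ has $v(f)=v(he)$, and hence $z(f)=k$. But then $\frac14=z(f)_2\le z(Gp)_2=0$.

Both cases are contradictory. ∎

### 5.5 (P) and (E) are incompatible

Assume both. Each $W_\lambda$ is then $\mathfrak S_n$-stable, and $Y$ kills $W_{(n)}$ and $W_{(n-1,1)}$ for $n\ge4$. The basis elements of types $(3)$ and $(1^3)$ are invariant, so they equal $H_{123}$ and $E_{123}$.

Let $J$ be the sum of all $W_\lambda$ with at least three rows. By (P) and the classical Littlewood–Richardson rule, $J$ is an ideal. It is stable under permutations and contains $E_{123}$. So it contains every $E_\pi$ having a block of size $3$.

In this subsection we omit singleton blocks from the indices of $E$. In degree $5$, put
$$U=YE_{12}=YE_{34}=E_{12}+E_{34}-E_{14}-E_{23},\qquad V=E_{12/34}-E_{14/23}.$$
In degree $4$ we have $he=E_{34}-E_{12/34}\in W_{31}+W_{211}$, so $Y(he)\in J$. Multiplying on the right by $p$ gives
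$$U-2V\in J. \tag{8}$$

Lifting the classical identity $h_3=e_1^3-2e_1e_2+e_3$ gives
$$H_{123}=p^3-\tfrac23(E_{12}+E_{13}+E_{23})+E_{123}. \tag{9}$$
Let $X=(3\,5)(H_{123}\,e)$. Then $X\in W_{41}+W_{311}$, so $YX\in J$. By (9),
$$X\equiv E_{34}-\tfrac23(E_{12/34}+E_{15/34}+E_{25/34})\pmod J.$$

Let $Z$ be averaging over $\mathfrak S_{\{1,2,5\}}\times\mathfrak S_{\{3,4\}}$. We have $YE_{12/34}=2V$ and
$$\begin{aligned}YE_{15/34}&=(E_{15/34}-E_{35/14})+(E_{12/35}-E_{15/23}),\\ YE_{25/34}&=(E_{25/34}-E_{45/23})+(E_{12/45}-E_{25/14}).\end{aligned}$$
In each line, $Z$ sends the first bracket to $ZV$ and the second to $0$. So $ZYX\in J$ says that $ZU-\frac83ZV\in J$. Together with (8), this gives $ZU\in J$.

Now $H_{125/34}=H_{125/3/4}-X$, and (9) gives $YH_{125/3/4}\equiv-\frac23U\pmod J$. Therefore $ZYH_{125/34}\in J$.

On the other hand, $H_{125/34}=(3\,5)(H_{123}\,h)$ lies in $W_5+W_{41}+W_{32}$. This space is stable under permutations and meets $J$ in $0$. Hence
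$$0=ZYH_{125/34}=Z\bigl(H_{125/34}-H_{235/14}-H_{145/23}+H_{345/12}\bigr).$$
The averaging group fixes $125/34$, so $H_{125/34}$ has coefficient $1$ on the right. This is a contradiction. ∎

### 5.6 (M) and (O) are incompatible

Assume both, and work in degree $6$. By triangularity, the $S_\pi$ with types in a down-set of dominance order span the same space as the corresponding $m_\pi$. Taking orthogonal complements, the $S_\pi$ with types in an up-set span the same space as the corresponding $h_\pi$.

Let $\mathcal F$ be this space for the up-set $\{(6),(5,1),(4,2)\}$. Adding either $(3,3)$ or $(4,1,1)$ gives another up-set. Put
$$d=h_{12/3456},\qquad a=Yd,\qquad b=h_{125/346},\qquad c=Yh_{1/2/3456}.$$
Then $d\in\mathcal F$, $b\in\mathcal F\oplus W_{33}$ and $c\in\mathcal F\oplus W_{411}$. So the orthogonal projection $\bar c$ of $c$ onto $\mathcal F$ satisfies
$$\langle c,d\rangle=\langle\bar c,d\rangle,\qquad \langle c,b\rangle=\langle\bar c,b\rangle.$$

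The space $\mathcal F$ is $\mathfrak S_6$-stable, so the projection commutes with $Y$, and $\bar c\in Y\mathcal F$. The only $h_\pi\in\mathcal F$ not killed by $Y$ have type $(4,2)$ and small block $12$, $23$, $14$ or $34$. Each is sent to $\pm a$. Thus $\bar c=ta$ for some real $t$.

Using $\langle h_\pi,h_\sigma\rangle=6!\,(\pi\wedge\sigma)!$, we find
$$\begin{aligned}\langle a,d\rangle/6!&=48-6-6+8=44,&\qquad\langle c,d\rangle/6!&=24-6-6+4=16,\\ \langle a,b\rangle/6!&=12-4-4+12=16,&\langle c,b\rangle/6!&=6-4-4+6=4.\end{aligned}$$
The first line gives $t=4/11$ and the second gives $t=1/4$. This contradiction completes the proof of Theorem B. ∎

## References

[ALW] F. Aliniaeifard, S. X. Li, S. van Willigenburg, *Schur functions in noncommuting variables*, Adv. Math. 406 (2022); arXiv:2105.09964.

[AW] F. Aliniaeifard, S. van Willigenburg, *A universal framework for Hopf algebras in combinatorics*, arXiv:2610.21289.

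[BLW] C. Bessenrodt, K. Luoto, S. van Willigenburg, *Skew quasisymmetric Schur functions and noncommutative Schur functions*, Adv. Math. 226 (2011), 4492–4532.

[CJ] S. Cho, E. Y. Jin, *Hall–Littlewood functions in noncommuting variables*, arXiv:2606.21041.

[FL] A. M. Fu, A. Lascoux, *Non-symmetric Cauchy kernels for the classical groups*, J. Combin. Theory Ser. A 116 (2009), 903–917; arXiv:math/0612828.

[Lo] M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002.

[M1] S. Mason, *A decomposition of Schur functions and an analogue of the Robinson–Schensted–Knuth algorithm*, Sém. Lothar. Combin. 57 (2008), B57e.

[M2] S. Mason, *An explicit construction of type A Demazure atoms*, J. Algebraic Combin. 29 (2009), 295–313; arXiv:0707.4267.

[MNS] O. Mandelshtam, H. Niergarth, K. Singh, *Positive expansions of permuted basement and quasisymmetric Macdonald polynomials at $t=0$*, arXiv:2601.04409.

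[RS] M. H. Rosas, B. E. Sagan, *Symmetric functions in noncommuting variables*, Trans. Amer. Math. Soc. 358 (2006), 215–232.

[vL] M. A. A. van Leeuwen, *Double crystals of binary and integral matrices*, Electron. J. Combin. 13 (2006); arXiv:math/0605420.
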